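\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\spl}{\mathfrak{sl}}
\renewcommand{\setminus}{\smallsetminus}

\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\Kb{\overline{\mathbb{K}}}
\def\Vb{\overline{V}}
\def\calX{\mathcal{X}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}[Def]{Notation}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{Rem}{Remark}

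\title{Large spaces of triangularizable matrices over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\K$ be a field that is not algebraically closed, and let $k+1$ be the least
degree of a proper finite extension of $\K$. We prove that the greatest dimension
of a linear subspace of $\Mat_n(\K)$ consisting of triangularizable matrices is
$\frac{n(n+k)-r(k-r)}{2}$, where $r$ is the remainder of $n$ modulo $k$. We
classify the subspaces of that dimension when $\K$ is finite or quadratically
closed, which covers all the fields for which a classification was missing. In
particular, this solves the two problems of de Seguins Pazzis on finite fields of
characteristic $2$ and proves his conjectures on $\F_2$. One step of the proof parallels the core
space method that he used for affine spaces of matrices with rank bounded below.
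\end{abstract}

\section{Introduction}

Throughout, $\K$ is a field and $\Kb$ is an algebraic closure of it. We write
$\Mat_n(\K)$ for the algebra of $n \times n$ matrices over $\K$, $\spl_n(\K)$ for
its subspace of trace zero matrices, $E_{i,j}$ for the matrix units, and $\chi_M$
for the characteristic polynomial of $M$. Two subspaces $V$ and $V'$ of
$\Mat_n(\K)$ are \textbf{similar} if $V'=PVP^{-1}$ for an invertible matrix $P$. A
subspace is \textbf{reducible} if its elements have a common invariant subspace
other than $\{0\}$ and $\K^n$.

\begin{Def}
A linear subspace $V$ of $\Mat_n(\K)$ is \textbf{weakly triangularizable} if
$\chi_M$ splits over $\K$ for every $M \in V$. The greatest dimension of such a
subspace is denoted by $t_n(\K)$, and those of dimension $t_n(\K)$ are called
\textbf{optimal}.
\end{Def}

The study of large matrix spaces with a condition on the spectrum goes back to the
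following theorem of Gerstenhaber \cite{Gerstenhaber}, which Serezhkin
\cite{Serezhkin} extended to small fields.

\begin{theo}\label{gerstenhaber}
Over any field, a linear subspace of nilpotent $n \times n$ matrices has dimension
at most $\binom{n}{2}$. If equality holds, it is similar to the space of all
strictly upper-triangular matrices.
\end{theo}

Quinlan \cite{Quinlan} and de Seguins Pazzis \cite{dSPrank} obtained the same bound
for spaces of matrices with no non-zero eigenvalue in $\K$. This led to the
classification, in \cite{dSPbelow}, of the largest affine spaces of matrices with
rank bounded below.

The problem of computing $t_n(\K)$ and describing the optimal spaces was raised by
de Seguins Pazzis in \cite{dSP1}. The upper-triangular matrices show that
$t_n(\K) \geq \binom{n+1}{2}$. He proved that equality holds whenever $\K$ has a
quadratic extension and $\K \neq \F_2$ \cite{dSP1,dSP3}. Among the fields with a
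quadratic extension, he classified the optimal spaces over those that are infinite
\cite{dSP1}, finite of odd characteristic \cite{dSP2}, or finite with at least $n$
elements (see the introduction of \cite{dSP3}). Three questions remained.
\begin{enumerate}[(1)]
\item Is $t_n(\F_2)=\binom{n+1}{2}$? This is conjectured in \cite{dSP3}, and it was
known only for $n \leq 3$.
\item What are the optimal spaces over the finite fields of characteristic $2$?
This problem is posed in \cite{dSP3}, where a future treatment of the case
$\#\K>2$ is announced. The answer for $\F_2$ is conjectured in \cite{dSPfew}.
\item What happens if $\K$ is quadratically closed, i.e., has no quadratic
extension? It is observed in \cite{dSP1} that $t_n(\K)>\binom{n+1}{2}$ for
$n \geq 2$, but the value of $t_n(\K)$ is not determined there.
\end{enumerate}
We answer all three. Since $t_n(\K)=n^2$ when $\K$ is algebraically closed, we
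discard that case from now on.

\begin{Not}
We denote by $d$ the least degree, greater than $1$, of an irreducible polynomial
over $\K$, and we set $k:=d-1$. If $r$ is the remainder of $n$ modulo $k$, we set
$$\beta(n):=\frac{n(n+k)-r(k-r)}{2}\cdot$$
\end{Not}

Thus $\beta(n)=n^2$ for $n \leq k$, and $\beta(d)=d^2-k$. If $j$ and $j'$ have
remainders $r$ and $r'$, then $\beta(j+j')-\beta(j)-\beta(j')-jj'$ equals $rr'$ if
$r+r'<k$, and $(k-r)(k-r')$ otherwise. Hence
\begin{equation}\label{superadd}
\beta(j)+\beta(j')+jj' \leq \beta(j+j'),
\end{equation}
with equality if and only if $k$ divides $j$ or $j'$.

\begin{Not}
The \textbf{joint} $V_1 \vee \cdots \vee V_m$ of spaces of square matrices is the
space of all block upper-triangular matrices whose $i$-th diagonal block belongs to
$V_i$ for every $i$, the blocks above the diagonal being arbitrary.
\end{Not}

A joint of weakly triangularizable spaces is weakly triangularizable. Taking copies
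of $\Mat_k(\K)$ and, if $r>0$, one copy of $\Mat_r(\K)$, we find
$t_n(\K) \geq \beta(n)$.

\begin{theo}[Dimension theorem]\label{dimtheo}
For every field $\K$ that is not algebraically closed and every $n \geq 1$, one has
$t_n(\K)=\beta(n)$.
\end{theo}

For instance, $t_n(\F_2)=\binom{n+1}{2}$. Over the field of constructible complex
numbers one has $k=2$ and $t_n(\K)=\lfloor n(n+2)/2\rfloor$.

\begin{theo}[Classification theorem for finite fields]\label{finitetheo}
Assume that $\K$ is finite. Up to similarity, the optimal spaces are the joints of
copies of $\Mat_1(\K)$ and, if $\K$ has characteristic $2$, of $\spl_2(\K)$. The
list of the terms of the joint is uniquely determined.
\end{theo}

Over some quadratically closed fields, one more space occurs.

\begin{Def}
Assume that $d \geq 3$. We call $\K$ \textbf{exceptional} if it has no separable
extension of degree $d$. In that case, we set
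$$\calX:=\bigl\{M \in \Mat_d(\K) : \; m_{2,1}=\tr M \;\text{ and }\;
m_{3,1}=\cdots=m_{d,1}=0\bigr\}.$$
\end{Def}

The separable closure of $\F_p(T)$, with $p$ an odd prime, is exceptional, with
$d=p$. No perfect field is exceptional.

\begin{theo}[Classification theorem for quadratically closed fields]\label{closedtheo}
Assume that $d \geq 3$. Up to similarity, the optimal spaces are the joints in which
all the terms equal $\Mat_k(\K)$, with the possible exception of one term, which is
\begin{enumerate}[(a)]
\item either $\Mat_r(\K)$, with $0<r<k$;
\item or, if $\K$ is exceptional, $\calX$ or its transpose $\calX^T$.
\end{enumerate}
The list of the terms of the joint is uniquely determined.
\end{theo}

\begin{Rem}\label{traceremark}
Assume that $d \geq 3$, and let $\mathbb{L}$ be an extension of $\K$ of degree $d$.
Every element of $\mathbb{L} \setminus \K$ has degree $d$ over $\K$. The kernel of
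the trace of $\mathbb{L}$ has dimension at least $2$, so some monic irreducible
polynomial of degree $d$ has trace zero. Moreover, the trace of $\mathbb{L}$
vanishes on $\mathbb{L} \setminus \K$ if and only if $\mathbb{L}$ is inseparable.
Hence $\K$ is exceptional if and only if every monic irreducible polynomial of
degree $d$ has trace zero.
\end{Rem}

The spaces listed in Theorems \ref{finitetheo} and \ref{closedtheo} have dimension
$\beta(n)$, by the case of equality in \eqref{superadd}. They are also weakly
triangularizable. For $\spl_2(\K)$, this is because every element of a finite field
of characteristic $2$ is a square. If $M \in \calX$, then either $\tr M \neq 0$ or
the first vector of the canonical basis is an eigenvector of $M$. In both cases
$\chi_M$ is reducible, and therefore it splits.

\vskip 2mm
\noindent\textbf{Structure of the proof:}
Lemma \ref{corelemma} parallels, and takes its terminology from, an argument of
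\cite{dSPbelow}, which builds on Meshulam's work
\cite{Meshulam}. There, one extracts from the given space a \emph{core space} of smaller
matrices with the same property. When the dimension is extremal, the rank theorem
forces the core to be extremal and the remaining blocks to be arbitrary. The whole
space is then recovered from the case where the core is bordered by one row. Here,
the cores are attached to a subspace of $\K^n$ instead of a matrix of least rank,
and the critical bordered case is $n=k+1$.

The uniqueness statements are proved in Section \ref{uniqueness}, and Theorem
\ref{dimtheo} in Section \ref{dimension}. Over an infinite field, the main point is
to find a subspace to which Lemma \ref{corelemma} applies. Over $\F_q$, we use instead a
polynomial identity derived from $\tr(M^{q+1})=\tr(M^2)$. The existence statements
in Theorems \ref{finitetheo} and \ref{closedtheo} are proved in Sections
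\ref{finitesection} and \ref{closedsection}. Our proofs do not rely on the results
of \cite{dSP1,dSP2,dSP3}, so they also cover the known cases of Theorems
\ref{dimtheo} and \ref{finitetheo}.

\section{The uniqueness statement}\label{uniqueness}

Let $V=V_1 \vee \cdots \vee V_m$, where each $V_i$ is irreducible, and let
$\{0\}=H_0 \subset \cdots \subset H_m=\K^n$ be the associated flag. If an invariant
subspace of $V$ contains a vector of $H_i \setminus H_{i-1}$, then it includes
$H_{i-1}$, because the blocks above the diagonal are arbitrary. It then includes
$H_i$, because $V_i$ is irreducible. Hence the $H_i$'s are the only invariant
subspaces of $V$, and the similarity class of $V$ determines those of
$V_1,\dots,V_m$. (A general form of this remark appears in \cite{dSP1}.)

The spaces $\Mat_j(\K)$ and $\spl_2(\K)$ are irreducible. The trace zero matrices of
$\calX$ are those of $\Mat_1(\K) \vee \Mat_k(\K)$. Their only non-trivial common
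invariant subspace is a line, and this line is not invariant under $\calX$. Hence
$\calX$ and $\calX^T$ are irreducible. They are not similar, since for $\calX^T$ the
line is replaced with a hyperplane and $d \geq 3$. This proves uniqueness in
Theorems \ref{finitetheo} and \ref{closedtheo}.

\section{The dimension statement}\label{dimension}

We identify matrices with endomorphisms of an $n$-dimensional space $E$. Given
$x \in E$ and $f \in E^*$, we write $x \otimes f$ for the map $z \mapsto f(z)\,x$.
The annihilator in $E^*$ of a subspace $W$ is denoted by $W^\circ$. The orthogonal
of $V \subset \End(E)$ for the form $(u,v) \mapsto \tr(uv)$ is denoted by $V^\bot$.

Topological terms refer to the Zariski topology. A set of $m$-dimensional subspaces
of $E$ is called open if the bases of its elements form an open subset of $E^m$.

\subsection{Core spaces}

Let $V$ be a linear subspace of $\End(E)$, and let $W$ be a subspace of $E$. We
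denote by $V|_W \subset \Hom(W,E)$ the space of the restrictions to $W$ of the
elements of $V$, and by $V^W$ the space of the elements of $V$ that leave $W$
invariant. The elements of $V^W$ induce two linear subspaces
$$V_W \subset \End(W) \quad \text{and} \quad V_{E/W} \subset \End(E/W),$$
which we call the \textbf{core spaces} of $V$ at $W$. They are weakly
triangularizable if $V$ is.

\begin{Def}
Let $N(W)$ be the space of the endomorphisms of $E$ that vanish on $W$ and have
their range in $W$. We say that $W$ is \textbf{adapted} to $V$ if
$\{0\} \neq W \neq E$ and $V \cap N(W)=\{0\}$.
\end{Def}

For a line, this is the notion of an adapted vector from \cite{dSP1}. The adapted
subspaces of a given dimension form an open set. Indeed, the condition expresses the
injectivity of a linear map on $V$ whose coefficients are polynomial in a basis of
$W$. Note also that $W$ is adapted to $V$ if and only if $W^\circ$ is adapted to
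$V^T$.

\begin{lemme}\label{corelemma}
Let $W$ be a $j$-dimensional subspace that is adapted to $V$. Assume that
$\dim V_W \leq \beta(j)$ and $\dim V_{E/W} \leq \beta(n-j)$. Then
$\dim V \leq \beta(n)$. If equality holds, then:
\begin{enumerate}[(i)]
\item $k$ divides $j$ or $n-j$;
\item the core spaces have dimensions $\beta(j)$ and $\beta(n-j)$, and the natural
map $V^W \rightarrow V_W \times V_{E/W}$ is bijective;
\item every linear map from $W$ to $E/W$ is induced by an element of $V$.
\end{enumerate}
\end{lemme}

\begin{proof}
The map $V \rightarrow \Hom(W,E/W)$ has kernel $V^W$, and the map in (ii) has kernel
$V \cap N(W)=\{0\}$. Therefore $\dim V \leq j(n-j)+\dim V_W+\dim V_{E/W}$, and all
the statements follow from \eqref{superadd}.
\end{proof}

\subsection{Limit spaces}

We use Borel's fixed point theorem \cite[Theorem 10.4]{Borel} in the manner of
Draisma, Kraft and Kuttler \cite{DKK}. The theorem states that a connected solvable
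group acting on a non-empty complete variety has a fixed point.

Let $V$ be a linear subspace of $\Mat_n(\K)$, and let $\Vb$ be its span in
$\Mat_n(\Kb)$. The group $\mathbf{B}$ of the invertible upper-triangular matrices
over $\Kb$ acts by conjugation on the Grassmannian of the subspaces of dimension
$\dim V$. The closure of the orbit of $\Vb$ then contains a fixed point $V_0$, which
we call a \textbf{limit} of $V$. A closed $\mathbf{B}$-invariant property of $\Vb$
is inherited by $V_0$. Conversely, if $V_0$ meets an open $\mathbf{B}$-invariant set
of matrices, then so does $\Vb$.

\begin{lemme}\label{limitlemma}
Let $V_0$ be a limit of $V$, and set $S:=\{l : E_{l+1,l} \in V_0\}$.
\begin{enumerate}[(a)]
\item The space $V_0$ is spanned by diagonal matrices and by matrix units.
\item If $E_{i,j} \in V_0$ and $j \leq l<i$, then $l \in S$.
\item If $l \in S$, then $V_0$ contains $E_{l,l+1}$ and $E_{l,l}-E_{l+1,l+1}$.
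\end{enumerate}
\end{lemme}

\begin{proof}
Point (a) follows from the invariance under the diagonal torus. Let $M \in V_0$ and
$a<b$. Conjugating $M$ by $I_n+sE_{a,b}$ gives
$M+s[E_{a,b},M]-s^2E_{a,b}ME_{a,b}$. As $s \in \Kb$ is arbitrary, $V_0$ contains
$[E_{a,b},M]$ and $E_{a,b}ME_{a,b}$. This yields (c). It also yields (b), because
$[E_{l+1,i},E_{i,j}]=E_{l+1,j}$ if $l+1<i$, and $[E_{l+1,j},E_{j,l}]=E_{l+1,l}$ if
$j<l$.
\end{proof}

\subsection{The dimension statement for infinite fields}

Here, $\K$ is infinite. The first lemma is a form of Flanders's classical argument
\cite{Flanders}.

\begin{lemme}\label{flanders}
Let $G$ be a $d$-dimensional subspace of $E$ for which $\dim V|_G$ is the greatest
possible. Let $R$ be the sum of the ranges of the elements of $V$ that vanish on
$G$. Then $\Hom(G,R) \subset V|_G$.
\end{lemme}

\begin{proof}
Let $\iota : G \rightarrow E$ be the inclusion, and choose $v_1,\dots,v_\rho$ in $V$
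such that the $v_i\iota$'s form a basis of $V|_G$. Let $u \in V$ vanish on $G$, and
let $T \in \Hom(G,E)$. For $s \in \K$, the range of $\iota+sT$ lies in a subspace of
dimension $d$, so $V(\iota+sT)$ has dimension at most $\rho$. Since
$u(\iota+sT)=s\,uT$, the maps
$$v_1(\iota+sT),\;\dots,\;v_\rho(\iota+sT),\;uT$$
are linearly dependent for all $s \neq 0$. As $\K$ is infinite, this also holds for
$s=0$. Hence $uT \in V|_G$, and varying $T$ gives $\Hom(G,\im u) \subset V|_G$.
\end{proof}

\begin{prop}\label{adaptedprop}
If $n>d$, then every weakly triangularizable subspace $V$ of $\End(E)$ has an
adapted subspace.
\end{prop}

\begin{proof}
Assume the contrary, and take $G$ and $R$ as in Lemma \ref{flanders}. Then
$\Hom(G,R \cap G) \subset V_G$. As $G$ is not adapted, $R \cap G$ contains a
non-zero vector $x$.

\begin{claim}
No subspace of $G$ is adapted to $V_G$.
\end{claim}

Let $W$ be a non-zero proper subspace of $G$, and choose $u \neq 0$ in
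$V \cap N(W)$. If $u$ does not vanish on $G$, then its restriction shows that $W$ is
not adapted to $V_G$. If $u$ vanishes on $G$, then $R \cap W \neq \{0\}$, and $V_G$
contains all the maps from $G$ to $R \cap W$ that vanish on $W$. The conclusion is
the same.

\begin{claim}
The vector $x$ is cyclic for some element of $V_G$.
\end{claim}

Represent $V_G$ by matrices in a basis $(e_1,\dots,e_d)$ with $e_1=x$. As $\K$ is
infinite, a non-empty open set of subspaces of $\Kb^d$ has an element that is
defined over $\K$. Hence $\overline{V_G}$ has no adapted subspace. This is a closed
property, so it holds for a limit $V_0$ of $V_G$.

Let $1 \leq l<d$. The subspace $\Vect(e_{l+1},\dots,e_d)$ is not adapted to $V_0$,
so $V_0$ contains some $E_{i,j}$ with $j \leq l<i$. By Lemma \ref{limitlemma}, it
contains $E_{l+1,l}$. Thus $V_0$ contains $\sum_l E_{l+1,l}$, for which $e_1$ is
cyclic. Having $e_1$ as a cyclic vector is an open $\mathbf{B}$-invariant condition.
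It is therefore satisfied by an element of $\overline{V_G}$, and hence by an element
of $V_G$. This proves the claim.

\vskip 2mm
Let $M \in V_G$ have $x$ as a cyclic vector. For every $f \in G^*$, the space $V_G$
contains $M+x \otimes f$, whose characteristic polynomial is
$\chi_M-f\bigl(\adj(tI-M)\,x\bigr)$. The coefficients of the polynomial
$\adj(tI-M)\,x$ form a basis of $G$. Hence every monic polynomial of degree $d$ is
obtained in this way, including the irreducible ones. This is a contradiction.
\end{proof}

We can now prove, by induction on $n$, that $\dim V \leq \beta(n)$ for every weakly
triangularizable subspace $V$. For $n \leq k$ there is nothing to prove. For $n=d$,
take a matrix $C$ with $\chi_C$ irreducible. Then $\K[C]$ is a field of degree $d$
over $\K$, and its triangularizable elements are the scalar ones. Hence
$\dim(V \cap \K[C]) \leq 1$ and $\dim V \leq d^2-k$ (see \cite{Wigderson} for other
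uses of this type of argument). For $n>d$, we apply Proposition \ref{adaptedprop}
and Lemma \ref{corelemma}.

\subsection{The dimension statement for finite fields}\label{finitedim}

Here, $\K=\F_q$, so that $k=1$ and $\beta(n)=\binom{n+1}{2}$. Let $V$ be a weakly
triangularizable subspace of $\Mat_n(\K)$. For $A \in \Mat_n(\Kb)$, we define a
symmetric bilinear form on $\Mat_n(\Kb)$ by
$$b_A(X,Y):=\sum_{i=0}^{q-1} \tr\bigl(XA^iYA^{q-1-i}\bigr)
=\tr\bigl(X\,\ad_A^{q-1}(Y)\bigr),$$
where $\ad_A(Y):=AY-YA$. The two expressions agree because
$(a-b)^{q-1}=\sum_i a^ib^{q-1-i}$ in $\F_q[a,b]$.

\begin{lemme}\label{identity}
One has $b_A(X,Y)=0$ for all $A$, $X$ and $Y$ in $\Vb$.
\end{lemme}

\begin{proof}
In coordinates $(x_i)$ on $V$, the polynomial $\Phi(M):=\tr(M^{q+1})$ is homogeneous
of degree $q+1$. We can therefore write
$$\Phi=\Phi_1+\sum_{i,j} c_{i,j}\,x_i^q\,x_j,$$
where $\Phi_1$ is homogeneous of degree $q+1$ and has degree less than $q$ in each
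variable.

For $M \in V$, the eigenvalues of $M$ lie in $\F_q$, whence $\Phi(M)=\tr(M^2)$. It
follows that $\Phi_1$ agrees on $V$ with a polynomial of degree at most $2$. A
function on $V$ is represented by a unique polynomial of degree less than $q$ in
each variable, and reduction to that form does not increase the total degree. As
$q+1>2$, we deduce that $\Phi_1=0$.

The identity $\Phi=\sum c_{i,j}\,x_i^q\,x_j$ thus holds on $\Vb$. It shows that the
coefficient of $st$ in $\Phi(A+sX+tY)$ is zero. On the other hand, this coefficient
equals $(q+1)\,b_A(X,Y)=b_A(X,Y)$.
\end{proof}

\begin{Rem}
For $q=2$, one has $b_A(X,Y)=\tr(X[A,Y])$. In characteristic zero, the largest
subspaces of a semisimple Lie algebra on which this trilinear form vanishes were
studied by Hivert \cite{Hivert}. He showed that they contain a Cartan subalgebra,
and Proposition \ref{powers} below plays a similar role.
\end{Rem}

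Let $V_0$ be a limit of $V$, and define $S$ as in Lemma \ref{limitlemma}. The
identity of Lemma \ref{identity} is a closed condition, so it holds in $V_0$. Let
$l \in S$, and let $h \in V_0$ be diagonal, with entries $h_1,\dots,h_n$. Then
$$0=b_h(E_{l,l+1},E_{l+1,l})=(h_{l+1}-h_l)^{q-1},$$
and hence $h_l=h_{l+1}$. Applying this to the matrices $E_{l,l}-E_{l+1,l+1}$, with
$l \in S$, we find that $S$ does not contain two consecutive integers, and that $S$
is empty if $q$ is odd. By Lemma \ref{limitlemma}, the only matrix units of $V_0$
below the diagonal are then the $E_{l+1,l}$ with $l \in S$. Therefore
\begin{equation}\label{finitecount}
\dim V=\dim V_0 \leq \binom{n}{2}+\# S+(n-\# S)=\binom{n+1}{2}.
\end{equation}
Theorem \ref{dimtheo} is now proved for all fields.

\section{The existence statement for finite fields}\label{finitesection}

In this section, $\K=\F_q$ and $V$ is an optimal subspace of $\Mat_n(\K)$.

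\subsection{The finite case (I): stability under powers}

\begin{prop}\label{powers}
One has $A^m \in \Vb$ for all $A \in \Vb$ and all $m \geq 0$.
\end{prop}

\begin{proof}
Equality holds in \eqref{finitecount}. Hence $V_0$ contains all the strictly
upper-triangular matrices, and all the diagonal matrices $h$ such that $h_l=h_{l+1}$
for $l \in S$. In particular, it contains a cyclic matrix whose eigenvalues have
multiplicity at most $2$, and are simple if $q$ is odd. These conditions are open.
Thus the matrices of $\Vb$ that satisfy them, and have the greatest number of
distinct eigenvalues among the elements of $\Vb$, form a dense open subset of $\Vb$.
It suffices to prove that $\Kb[A] \subset \Vb$ for every $A$ in this subset.

The radical of $b_A$ is the kernel $Z$ of $\ad_A^{q-1}$. By Lemma \ref{identity},
the space $\Vb$ is totally singular for $b_A$, so
$\dim \Vb \leq \dim(\Vb \cap Z)+\frac{1}{2}(n^2-\dim Z)$. In other words,
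\begin{equation}\label{radical}
\dim(\Vb \cap Z) \geq \frac{n+\dim Z}{2}\cdot
\end{equation}
If $q=2$ or $q$ is odd, then $Z$ is the centralizer of $A$; in the latter case, this
is because $A$ is diagonalisable. Hence $Z=\Kb[A]$ and $\dim Z=n$, and
\eqref{radical} gives the result.

Assume now that $q$ is even and $q \geq 4$, and let $s$ be the number of double
eigenvalues of $A$. We split matrices into blocks along the generalized eigenspaces
of $A$. The map $\ad_A$ is bijective on each off-diagonal block, and its square
vanishes on each diagonal block. Hence $Z$ is the space of all block-diagonal
matrices, $\dim Z=n+2s$, and $\dim(\Vb \cap Z) \geq n+s$.

Let $Z_0$ be the space of the elements of $Z$ whose $2 \times 2$ diagonal blocks
have trace zero. It has dimension $n+s$ and includes $\Kb[A]$. Suppose that some $X$
belongs to $\Vb \cap Z$ but not to $Z_0$. For all but finitely many $t$, the
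diagonal blocks of $A+tX$ have pairwise disjoint spectra, and one of the
$2 \times 2$ blocks has non-zero trace. That block has two distinct eigenvalues,
since the characteristic is $2$. Then $A+tX$ has more distinct eigenvalues than $A$,
which is impossible. Therefore $\Vb \cap Z \subset Z_0$, and equality follows from
the dimensions.
\end{proof}

Let $A$, $A'$ and $X$ belong to $V$. The coefficients of $t$ in $(A+tX)^2$ and
$(A+tX)^3$ lie in $\Vb \cap \Mat_n(\K)=V$. They equal $AX+XA$ and
$(A^2X+XA^2)+AXA$. It follows that
\begin{equation}\label{jordan}
AX+XA \in V, \qquad AXA \in V \qquad \text{and} \qquad AXA'+A'XA \in V.
\end{equation}

\subsection{The finite case (II): splitting into core spaces}

We have $I_n \in V$. Choose a longest possible list $(\pi_1,\dots,\pi_m)$ of
non-zero, pairwise orthogonal idempotents of $V$ with sum $I_n$. Set
$F_i:=\im \pi_i$ and $n_i:=\dim F_i$. By \eqref{jordan}, the usual Peirce
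decomposition holds: $V$ is the direct sum of the spaces
$$V_i:=V \cap \End(F_i) \quad \text{and} \quad
V_{i,j}:=V \cap \bigl(\Hom(F_j,F_i) \oplus \Hom(F_i,F_j)\bigr) \quad (i<j).$$
Here $V_i$ is the core space of $V$ at $F_i$, so $\dim V_i \leq \binom{n_i+1}{2}$.
The form $b_{\pi_i}$ is non-degenerate on $\Hom(F_j,F_i) \oplus \Hom(F_i,F_j)$ and
vanishes on $V_{i,j}$, so $\dim V_{i,j} \leq n_in_j$. These bounds add up to
$\binom{n+1}{2}$. Hence they are all equalities.

\begin{claim}\label{diagclaim}
For each $i$, either $n_i=1$ and $V_i=\End(F_i)$, or $n_i=2$, $q$ is even and
$V_i=\spl(F_i)$.
\end{claim}

\begin{proof}
Assume that $n_i \geq 2$. By Proposition \ref{powers}, the spectral projections of
an element of $V_i$ belong to $V_i$. As $m$ is maximal, every element of $V_i$ has a
single eigenvalue.

Let $x \in F_i \setminus \{0\}$. The elements of $V_i$ that vanish at $x$ are
nilpotent, and they form a space of dimension at least $\binom{n_i}{2}$. By Theorem
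\ref{gerstenhaber}, this is the space of all strictly upper-triangular matrices in
some basis, whose first vector must span $\K x$. Hence $V_i$ contains every trace
zero endomorphism of $F_i$ with range $\K x$. Varying $x$ gives
$\spl(F_i) \subset V_i$. Then $E_{1,1}-E_{2,2}$ has a single eigenvalue, which
forces $n_i=2$ and $q$ even. We conclude by comparing dimensions.
\end{proof}

We will use the following observation. Given positive integers $a$ and $b$, the map
$t \mapsto (t-1)^at^b$ is not injective on $\K$, so it is not surjective. Hence
\begin{equation}\label{noroot}
(t-1)^at^b-c \;\text{ has no root in $\K$, for some $c \in \K$.}
\end{equation}
Fix a basis of each $F_i$. Let $J_i \in V_i$ be zero if $n_i=1$, and be represented
by $E_{2,1}$ if $n_i=2$.

\begin{claim}\label{offclaim}
For $i<j$, the space $V_{i,j}$ equals $\Hom(F_j,F_i)$ or $\Hom(F_i,F_j)$.
\end{claim}

\begin{proof}
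Write the elements of $V_{i,j}$ as pairs $(B,C)$, with $B \in \Hom(F_j,F_i)$ and
$C \in \Hom(F_i,F_j)$. By \eqref{jordan}, if $(B,C) \in V_{i,j}$, $A \in V_i$ and
$D \in V_j$, then $(AB,CA)$ and $(BD,DC)$ belong to $V_{i,j}$. The spaces $V_i$ and
$V_j$ generate the algebras $\End(F_i)$ and $\End(F_j)$. Hence each of the two
projections of $V_{i,j}$ is zero or surjective. As $\dim V_{i,j}=n_in_j$, it
suffices to rule out the case where both are bijective.

Assume that they are. Let $(x_a)$ and $(y_b)$ be the chosen bases of $F_i$ and
$F_j$, with dual bases $(x_a^*)$ and $(y_b^*)$. Set $B:=x_1 \otimes y_{n_j}^*$, and
let $C \neq 0$ be such that $(B,C) \in V_{i,j}$. If $n_i=2$, then
$A:=x_1 \otimes x_2^*$ satisfies $AB=0$, whence $CA=0$. If $n_j=2$, then
$D:=y_1 \otimes y_2^*$ satisfies $BD=0$, whence $DC=0$. In every case, we get
$C=\gamma\,y_1 \otimes x_{n_i}^*$ for some $\gamma \neq 0$.

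If $q$ is even, then for $\lambda \in \K$ the operator $\pi_i+J_i+J_j+\lambda(B+C)$
belongs to $V$. Its characteristic polynomial on $F_i \oplus F_j$ is
$(t-1)^{n_i}t^{n_j}-\gamma\lambda^2$. Since $\gamma\lambda^2$ takes every value in
$\K$, this contradicts \eqref{noroot}.

If $q$ is odd, then $n_i=n_j=1$. The characteristic polynomial of
$\mu\pi_i+\lambda(B+C)$ on $F_i \oplus F_j$ has discriminant
$\mu^2+4\gamma\lambda^2$. A non-degenerate binary quadratic form over $\K$
represents a non-square, and this is again a contradiction.
\end{proof}

For $i \neq j$, write $i \rightarrow j$ if $\Hom(F_i,F_j) \subset V$. By Claim
\ref{offclaim}, this defines a tournament. Suppose that it has a cycle
$i \rightarrow j \rightarrow l \rightarrow i$. We add to $\pi_i+J_i+J_j+J_l$ the
three matrix units that send the last basis vector of each of $F_i$, $F_j$ and $F_l$
to the first basis vector of the next space, one of them being multiplied by a
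scalar $c$. The result lies in $V$, and its characteristic polynomial on
$F_i \oplus F_j \oplus F_l$ is $(t-1)^{n_i}t^{n_j+n_l}-c$. This contradicts
\eqref{noroot}.

A tournament without a cycle of length $3$ is transitive. After reordering the
$F_i$'s, we thus have $V=V_1 \vee \cdots \vee V_m$. With Claim \ref{diagclaim}, this
completes the proof of Theorem \ref{finitetheo}.

\section{The existence statement for quadratically closed fields}\label{closedsection}

In this section, $d \geq 3$. In particular, $\K$ is infinite and $k \geq 2$. For
$n \leq k$, the only optimal space is $\Mat_n(\K)$. We deal with the case $n=d$ in
the next two paragraphs, and then deduce the general case.

Note that $d \neq 4$. Indeed, an inseparable irreducible quartic is an irreducible
quadratic polynomial in $t^2$. The Galois group of a separable irreducible quartic
has a subgroup of index $2$ or $3$. In both cases, we would have $d \leq 3$.

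\subsection{The existence statement for $n=d$ (I): an orthogonality lemma}

\begin{lemme}\label{ortholemma}
Let $u \in \spl_d(\K)$. Assume that $u$ is not the sum of a scalar matrix and a
nilpotent matrix of rank at most $1$. Then there exists $C \in \Mat_d(\K)$ such that
$\chi_C$ is irreducible and $u \in \K[C]^\bot$.
\end{lemme}

We are free to replace $u$ with a similar matrix. By the definition of $d$, the
polynomial $\chi_u$ is either irreducible or split, and we treat these cases
separately.

\paragraph{The case where $\chi_u$ is irreducible.}
Set $p:=\chi_u$. Consider the ring $\mathcal{R}:=\K[\varepsilon] \times \K$, where
$\varepsilon^2=0$, and its subspace
$$\Lambda:=\bigl\{(a+b\varepsilon,\,b) : (a,b)\in \K^2\bigr\}.$$
Every element $(x+y\varepsilon,z)$ of $\mathcal{R}$ is a product of two elements of
$\Lambda$. Indeed, this amounts to factoring $xX^2+yXY+zY^2$ into linear forms, and
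$\K$ is quadratically closed.

View $p$ as an element of $\mathcal{R}[t]$, and divide it successively by
$t-\delta_d,\dots,t-\delta_2$. As $\K$ is infinite, we can choose
$\delta_j \in \Lambda$ at each step so that the remainder is a unit of
$\mathcal{R}$. We obtain
$$p=(t-c_1)\prod_{i>1}(t-\delta_i)-\sum_{j=2}^d c_j \prod_{i>j}(t-\delta_i),$$
where $c_2,\dots,c_d$ are units. Since $\tr u=0$, we have
$c_1=-\sum_i \delta_i \in \Lambda$. For $j$ from $2$ to $d$, we then find units
$\ell_{j-1}$ and $m_j$ in $\Lambda$ such that $c_j=m_j\,\ell_1\cdots\ell_{j-1}$, by
factoring the unit $c_j\,(\ell_1\cdots\ell_{j-2})^{-1}$. The matrix
$$\begin{bmatrix}
c_1 & m_2 & \cdots & m_d \\
\ell_1 & \delta_2 & & (0) \\
& \ddots & \ddots & \\
(0) & & \ell_{d-1} & \delta_d
\end{bmatrix}$$
has characteristic polynomial $p$. Its entries lie in $\Lambda$, so it equals
$(C+\varepsilon u',\,u')$ for some $C$ and $u'$ in $\Mat_d(\K)$. Therefore
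$$\chi_{u'}=\chi_C=p \quad \text{and} \quad \tr\bigl(u'\adj(tI_d-C)\bigr)=0.$$
As $p$ is irreducible, $u'$ is similar to $u$. As the coefficients of
$\adj(tI_d-C)$ span $\K[C]$, we have $u' \in \K[C]^\bot$.

\paragraph{The case where $\chi_u$ splits.}
If $u$ has several eigenvalues, we set $m:=0$, $\mu:=0$ and $v:=u$. Otherwise, we
set $m:=1$ and write $u=\mu I_d+v$, where $v$ is nilpotent, so that $\rk v \geq 2$.
We will take $v$ upper-triangular. We write $\nu_l:=v_{l,l+m}$ for
$1 \leq l \leq d-m$, and we set $\nu_0=\nu_d=0$ if $m=1$.

\begin{claim}\label{periodclaim}
Up to similarity, we can assume that $v$ is upper-triangular, that
$\sum_l \nu_l=0$, and that the sequence $(\nu_{1-m},\dots,\nu_d)$ has no period $s$
with $m<s<d$.
\end{claim}

\begin{proof}
If $m=0$, we triangularize $v$ so that all the occurrences of one eigenvalue come
first on the diagonal. A period would then force the diagonal to be constant.

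If $m=1$, we put $v$ in Jordan form, with blocks of non-increasing sizes, so that
$\nu_1 \neq 0$. Conjugating by diagonal matrices, we can give arbitrary non-zero
values to the non-zero $\nu_l$'s. If $\rk v \geq 3$ or the characteristic is not
$2$, we choose them with sum zero and with $\nu_l \neq \nu_1$ for all $l \neq 1$. No
period $s<d$ is then possible, as it would give $\nu_{1+s}=\nu_1$. In the remaining
case, we take the sequence to be $(0,1,1,0,\dots,0)$ or $(0,1,0,1,0,\dots,0)$. A
period $s$ with $1<s<d$ then occurs only if $d=4$, which has been excluded.
\end{proof}

By Remark \ref{traceremark}, there is a monic irreducible polynomial $p$ of degree
$d$ with trace zero. We look for $C$ in the form
$$C=J+C_0+\cdots+C_{d-1}, \quad \text{with } J:=\sum_l E_{l+1,l}
\text{ and } C_i \in \Vect(E_{j,j+i})_{1 \leq j \leq d-i}.$$
Give the weight $i+1$ to the entries of $C_i$, and let $\sigma_i(C_i)$ be their sum.
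The coefficient of $t^{d-1-i}$ in $\chi_C$ is homogeneous of weight $i+1$. It equals
$-\sigma_i(C_i)$ plus a polynomial in the entries of $C_0,\dots,C_{i-1}$.

Next, let $m<s<d$, and set $i:=s-m-1$. The monomials of $\tr(vC^s)$ have weight at
most $i+1$. Hence $\tr(vC^s)$ equals $\lambda_i(C_i)$ plus a polynomial in the
entries of $C_0,\dots,C_{i-1}$, where $\lambda_i$ is the linear form defined by
$$\lambda_i(E_{j,j+i})=\sum_{a+b=s-1} \tr\bigl(vJ^aE_{j,j+i}J^b\bigr)
=\nu_{j-m}+\cdots+\nu_{j+i}.$$
The differences between consecutive values are the scalars $\nu_{l+s}-\nu_l$, with
$1-m \leq l \leq d-s$. By Claim \ref{periodclaim}, they are not all zero. Hence
$\sigma_i$ and $\lambda_i$ are linearly independent.

We can therefore choose $C_0,\dots,C_{d-1}$ one after the other so that $\chi_C=p$
and the scalars $\tr(vC^s)$, for $m<s<d$, take any prescribed values. As $\tr(C^s)$
depends only on $p$, we can arrange that $\tr(uC^s)=0$ for $m<s<d$. Finally
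$\tr u=0$, and if $m=1$ then $\tr(uC)=\mu \tr C+\sum_l \nu_l=0$. Thus
$u \in \K[C]^\bot$, and Lemma \ref{ortholemma} is proved.

\subsection{The existence statement for $n=d$ (II): conclusion}

\begin{prop}\label{baseprop}
Let $V$ be an optimal subspace of $\Mat_d(\K)$. Then either $V$ is the stabilizer of
a line or of a hyperplane, or $\K$ is exceptional and $V$ is similar to $\calX$ or
to $\calX^T$.
\end{prop}

\begin{proof}
Since $V+\K I_d$ is weakly triangularizable, $V$ contains $I_d$. Hence
$V^\bot \subset \spl_d(\K)$. If $\chi_C$ is irreducible, then
$V \cap \K[C]=\K I_d$. By the dimensions, $V+\K[C]=\Mat_d(\K)$, that is,
$V^\bot \cap \K[C]^\bot=\{0\}$. By Lemma \ref{ortholemma}, every element of $V^\bot$
is the sum of a scalar matrix and a nilpotent matrix of rank at most $1$.

These nilpotent parts form a linear subspace. Indeed, if $N$, $N'$ and $N''$ are
those of $u$, $u'$ and $u+u'$, then $N+N'=N''+cI_d$ for some $c \in \K$. The
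left-hand side is singular because $d \geq 3$, so $c=0$. In a linear space of
matrices of rank at most $1$, the non-zero elements all have the same range or all
have the same kernel. Transposing $V$ if necessary, we find a vector $x \neq 0$ such
that $V^\bot \subset \K I_d+N(\K x)$.

It follows that $V$ includes the kernel of the surjective map
$$M \mapsto \bigl(\tr M,\; Mx \bmod \K x\bigr) \in \K \times (\K^d/\K x).$$
This kernel has dimension $d^2-d=\dim V-1$. Hence $V$ is the inverse image of a
line, spanned by some $(\tau,\,y \bmod \K x)$. If $y \in \K x$, then $V$ is the
stabilizer of $\K x$.

Assume now that $y \notin \K x$, and let $c \neq 0$. In a basis that starts with
$(x,cy)$, the space $V$ contains the companion matrix of every monic polynomial of
degree $d$ and trace $c\tau$. By Remark \ref{traceremark}, this forces $\tau \neq 0$
and $\K$ to be exceptional. In a basis that starts with $(x,\tau^{-1}y)$, the space
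$V$ is then represented by $\calX$.
\end{proof}

\subsection{The existence statement in the general case}

We first need a criterion for reducibility. The second half of its proof extends the
Erasure Lemma of \cite{dSP1}.

\begin{lemme}\label{reduclemma}
Let $V \subset \End(E)$ be weakly triangularizable, with $n>k$. For $x \in E$, set
$L(x):=\{f \in E^* : x \otimes f \in V\}$. Let $\Omega$ be an open set of
$m$-dimensional subspaces of $E$, with $m \geq 2$. Assume that:
\begin{enumerate}[(i)]
\item for each $W \in \Omega$, there is a $k$-dimensional subspace $L_W$ of $E^*$
such that $W \otimes L_W \subset V$;
\item some $W_0 \in \Omega$ contains a non-zero vector $x_1$ with $\dim L(x_1)=k$.
\end{enumerate}
Then $V$ is reducible.
\end{lemme}

\begin{proof}
Extend $x_1$ to a basis $(x_1,\dots,x_m)$ of $W_0$. The vectors $x$ for which
$(x_1,x,x_3,\dots,x_m)$ is a basis of some $W \in \Omega$ form a non-empty open set,
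so they span $E$. For such a vector, $L_W=L(x_1)$ and hence
$x \otimes L(x_1) \subset V$. Therefore $V$ contains every endomorphism that
vanishes on the subspace $H$ defined by $H^\circ=L(x_1)$. Note that $H$ has
codimension $k$.

We show that $H$ is invariant. Otherwise, there are $u \in V$ and $y \in H$ such
that $w_1:=u(y) \notin H$. Extend $w_1$ to a basis $(w_1,\dots,w_k)$ of a complement
of $H$. We can change the values of $u$ on this basis at will without leaving $V$.
We do so in such a way that $\Vect(y,w_1,\dots,w_k)$ is invariant under $u$, and
that $u$ acts on it through the companion matrix of an irreducible polynomial of
degree $d$. This is a contradiction.
\end{proof}

We now prove the existence statement of Theorem \ref{closedtheo} by induction on
$n$. Let $n>d$, and let $V$ be an optimal subspace of $\End(E)$. By the induction
hypothesis, an optimal space whose size is a multiple of $k$ and is less than $n$ is
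similar to a joint of copies of $\Mat_k(\K)$.

\emph{It suffices to show that $V$ is reducible.} Indeed, let $H$ be a non-trivial
invariant subspace. Then $V$ is included in the joint of $V_H$ and $V_{E/H}$. By
Theorem \ref{dimtheo} and \eqref{superadd}, this inclusion is an equality, both core
spaces are optimal, and $k$ divides $\dim H$ or $\dim E/H$. The induction hypothesis
then gives the required form.

By Theorem \ref{dimtheo}, points (i) to (iii) of Lemma \ref{corelemma} hold for
every subspace that is adapted to $V$.

\begin{claim}\label{kclaim}
After transposing $V$ if necessary, we can assume that $V$ has an adapted subspace
of dimension $k$.
\end{claim}

\begin{proof}
By Proposition \ref{adaptedprop}, there is an adapted subspace $W$. By point (i) of
Lemma \ref{corelemma}, and after transposing if necessary, $k$ divides $\dim W$. If
$\dim W>k$, then $V_W$ has an invariant subspace $H$ of codimension $k$ in $W$. Let
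$W'$ be a complement of $H$ in $W$. An element $u$ of $V \cap N(W')$ maps $H$ into
$H \cap W'=\{0\}$, so it vanishes on $W$. Hence $u \in V \cap N(W)=\{0\}$, and $W'$
is adapted to $V$.
\end{proof}

Let $W$ be an adapted subspace of dimension $k$, so that $V_W=\End(W)$. We say that
$y \in E$ is \textbf{general} for $W$ if its class $\overline{y}$ satisfies
$V_{E/W}\,\overline{y}=E/W$. The optimal space $V_{E/W}$ contains the identity. By
induction, it also contains all the strictly upper-triangular matrices in some
basis. Hence the general vectors form a non-empty open set, and they span $E$.

For every $d$-dimensional subspace $G$ of $E$, note that
\begin{equation}\label{restriction}
\dim V|_G \leq d(n-d)+\dim V_G \leq dn-k.
\end{equation}

\begin{claim}\label{borderclaim}
Let $y$ be general for $W$, and set $G:=W \oplus \K y$. Then $\dim V|_G=dn-k$.
Moreover, either $V_G$ is the stabilizer of a line $D_y$ such that
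$G=W \oplus D_y$, or it is represented by $\calX$ or $\calX^T$.
\end{claim}

\begin{proof}
By points (ii) and (iii) of Lemma \ref{corelemma}, every element of $\Hom(W,E)$
extends to an element of $V$. By point (ii), the elements of $V$ that vanish on $W$
induce the whole of $V_{E/W}$. Hence the map
$$u \in V|_G \longmapsto \bigl(u|_W,\,\overline{u(y)}\bigr) \in \Hom(W,E) \times E/W$$
is surjective. Its target has dimension $dn-k$. By \eqref{restriction}, it is
bijective and $V_G$ is optimal.

The injectivity of this map shows that $V_G$ contains no operator $w \otimes f$ with
$w \in W \setminus \{0\}$ and $f \in G^*$ of kernel $W$. Hence $V_G$ is not the
stabilizer of a line of $W$. It is not the stabilizer of a hyperplane of $G$ either,
as such a hyperplane meets $W$ non-trivially. We conclude by Proposition
\ref{baseprop}.
\end{proof}

We now distinguish between two cases.

\paragraph{The case where the first outcome always holds in Claim \ref{borderclaim}.}
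Let $W$ be any adapted subspace of dimension $k$, and let $H$ be the sum of the
lines $D_y$, for $y$ general. Then $H+W=E$, so $\dim H^\circ \leq k$.

Let $u \in V$ have its range in $W$. For every general $y$, the operator $u$ leaves
$W \oplus \K y$ invariant, so it maps $D_y$ into $D_y \cap W=\{0\}$. Thus
$$V \cap \Hom(E,W) \subset W \otimes H^\circ.$$
By point (ii) of Lemma \ref{corelemma}, the left-hand side has dimension $k^2$.
Hence equality holds and $\dim H^\circ=k$. In particular, $L(x)=H^\circ$ for every
non-zero $x \in W$. Lemma \ref{reduclemma} applies to the open set of the adapted
subspaces of dimension $k$, which is non-empty by Claim \ref{kclaim}. Therefore $V$
is reducible.

\paragraph{The case where the second outcome holds for some $W$ and $y$.}
For a $d$-dimensional subspace $G$, set
$$U(G):=\{u \in V^\bot : \im u \subset G\}.$$
The trace identifies $\Hom(E,G)$ with the dual of $\Hom(G,E)$, and $U(G)$ is then
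the annihilator of $V|_G$. By \eqref{restriction}, we have $\dim U(G) \geq k$. Let
$\Omega$ be the set of the subspaces $G$ for which $\dim U(G)=k$ and $U(G)$ contains
an operator that is bijective on $G$.

\begin{claim}
The set $\{G^\circ : G \in \Omega\}$ is open and non-empty.
\end{claim}

\begin{proof}
If $(f_i)$ is a basis of $G^\circ$, then $U(G)$ is the kernel of the map
$u \mapsto (f_i \circ u)_i$ on $V^\bot$. This kernel has its least possible
dimension $k$ on an open set of bases. On that set, Cramer's formulas extend any
element of the kernel at a given point to a rational function of $(f_i)$ which is
defined at that point and takes its values in the kernel. Finally, an element $u$ of
$U(G)$ is bijective on $G$ if and only if $\rk(u^2) \geq d$, which is an open
condition.

Now take $G=W \oplus \K y$ such that $V_G$ is represented by $\calX$ or $\calX^T$.
Then $\dim U(G)=k$ by Claim \ref{borderclaim}. The invertible matrix $I_d-E_{1,2}$
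is orthogonal to $\calX$, so some automorphism $u_0$ of $G$ is orthogonal to
$V_G=V|_G \cap \End(G)$. The linear form that $u_0$ defines on $\End(G)$ thus
extends to a linear form on $\Hom(G,E)$ that vanishes on $V|_G$. In other words,
$u_0$ extends to an element of $U(G)$. Hence $G \in \Omega$.
\end{proof}

Let $G \in \Omega$, and let $u \in U(G)$ be bijective on $G$. As $\dim V|_G$ is the
greatest possible, Lemma \ref{flanders} applies. With its notation, $u$ is
orthogonal to $\Hom(G,R)$, so it vanishes on $R$. Therefore $R \cap G=\{0\}$, and in
particular $G$ is adapted to $V$.

Since $k$ does not divide $d$, it divides $n-d$, and $V_{E/G}$ is represented by a
joint of copies of $\Mat_k(\K)$. Hence $V_{E/G}$ has an invariant subspace $P'$ of
dimension $k$, and it contains every operator with range in $P'$. By point (ii) of
Lemma \ref{corelemma}, every element of $V_{E/G}$ is induced by an element of $V$
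that vanishes on $G$, and whose range therefore lies in $R$. Applying this to the
identity gives $E=G \oplus R$. If $P$ is the subspace of $R$ that corresponds to
$P'$, it follows that
$$P \otimes G^\circ \subset V.$$
Finally, let $f \in G^\circ$ be non-zero on $P$, and let $x \in E$ satisfy
$x \otimes f \in V$. Then $x \in R$ because $x \otimes f$ vanishes on $G$, and the
class of $x$ belongs to $P'$ because $P'$ is invariant. Thus
$\{x \in E : x \otimes f \in V\}=P$.

We have shown that $V^T$ satisfies the assumptions of Lemma \ref{reduclemma} for the
open set $\{G^\circ : G \in \Omega\}$, with $m=n-d \geq k \geq 2$. Hence $V^T$ is
reducible, and so is $V$. The proof of Theorem \ref{closedtheo} is complete.

\begin{thebibliography}{99}

\bibitem{Borel}
A. Borel, \emph{Linear Algebraic Groups}, 2nd edition, Graduate Texts in
Mathematics 126, Springer, 1991.

\bibitem{DKK}
J. Draisma, H. Kraft, J. Kuttler, Nilpotent subspaces of maximal dimension in
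semisimple Lie algebras, \emph{Compos. Math.} \textbf{142} (2006), 464--476.

\bibitem{Flanders}
H. Flanders, On spaces of linear transformations with bounded rank,
\emph{J. London Math. Soc.} \textbf{37} (1962), 10--16.

\bibitem{Gerstenhaber}
M. Gerstenhaber, On nilalgebras and linear varieties of nilpotent matrices (I),
\emph{Amer. J. Math.} \textbf{80} (1958), 614--622.

\bibitem{Hivert}
P. Hivert, Equation of some wonderful compactifications, arXiv:1003.1704.

\bibitem{Meshulam}
R. Meshulam, On two extremal matrix problems, \emph{Linear Algebra Appl.}
\textbf{114/115} (1989), 261--271.

\bibitem{Quinlan}
R. Quinlan, Spaces of matrices without non-zero eigenvalues in their field of
definition, and a question of Szechtman, \emph{Linear Algebra Appl.} \textbf{434}
(2011), 1580--1587.

\bibitem{dSPrank}
C. de Seguins Pazzis, On the matrices of given rank in a large subspace,
\emph{Linear Algebra Appl.} \textbf{435} (2011), 147--151.

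\bibitem{dSPbelow}
C. de Seguins Pazzis, Large affine spaces of matrices with rank bounded below,
arXiv:1102.4027.

\bibitem{dSP1}
C. de Seguins Pazzis, Spaces of triangularizable matrices,
\emph{Acta Sci. Math. (Szeged)} \textbf{91} (2025), 369--399.

\bibitem{dSP2}
C. de Seguins Pazzis, Spaces of triangularizable matrices (II): Finite fields with
odd characteristic, \emph{Linear Algebra Appl.} \textbf{736} (2026), 266--283.

\bibitem{dSP3}
C. de Seguins Pazzis, Spaces of triangularizable matrices (III): Perfect
non-quadratically closed fields with characteristic $2$, arXiv:2608.28863.

\bibitem{dSPfew}
C. de Seguins Pazzis, Spaces of matrices with few eigenvalues (II),
arXiv:2605.05849.

\bibitem{Serezhkin}
V. N. Serezhkin, Linear transformations preserving nilpotency (in Russian),
\emph{Izv. Akad. Nauk BSSR, Ser. Fiz.-Mat. Nauk} (1985), no. 6, 46--50.

\bibitem{Wigderson}
Y. Wigderson, Duality for matrix space questions, arXiv:2609.29177.

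\end{thebibliography}

\end{document}
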